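\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts,bm,amsthm}
\usepackage[noadjust]{cite}
\allowdisplaybreaks

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sON}{\mathsf{ON}}
\newcommand{\sOFF}{\mathsf{OFF}}
\newcommand{\WI}{\mathsf{WI}}
\newcommand{\QWI}{\mathsf{QWI}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Index Scheduling over Markov Channels without Channel Measurement: Failure of Asymptotic Optimality and a Universal Throughput Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a downlink that serves $M$ of $N$ users per slot over independent, nonnegatively correlated Markov $\sON/\sOFF$ channels, with ACK/NACK feedback as its only channel information. The standard scheduler for this network is Whittle's index policy. For heterogeneous channels, its optimality in the many-user limit has been proved only under a recurrence assumption, and constant-factor guarantees are known only for modified policies. We show that the policy is not asymptotically optimal. There is a fixed population of channel types on which it loses a fixed fraction of the optimal long-run weighted throughput as the network grows, for every initial state and tie-breaking rule. Moreover, no index computed from a channel's own parameters and state is asymptotically optimal on all populations. On the other hand, we prove that the unmodified policy earns at least $1/8$ of the optimum for all $N$, $M$, weights and channel parameters. With queue backlogs as weights, it stabilizes all arrival rates interior to $1/8$ of the capacity region. The negative results come from an oscillatory instability that two classes of slow channels create together. The guarantee comes from a potential function that accounts for interrupted transmissions.
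\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{base} station that cannot measure its channels can still learn about them from acknowledgments, because fading has memory. Li and Neely~\cite{LN} asked which throughput vectors this makes achievable over Markov $\sON/\sOFF$ channels, and which simple policies achieve them. Their round robin policies are nearly optimal for many identical channels with balanced traffic. For general channels the capacity region is a limit of linear programs whose size is exponential in the number of users~\cite{JMMM}.

The simple policy that has received most attention is the index policy of Whittle~\cite{Whi}. It gives each channel a number that depends only on that channel, and serves the channels with the largest numbers. The index is known in closed form~\cite{LZ,LDF,GMS}. For identical channels the policy is myopic, and with one server it is optimal~\cite{ALJ}. For heterogeneous channels it is close to optimal in simulations~\cite{LZ}, but two basic questions have remained open. The first is whether it becomes optimal as users and servers grow in proportion. Ouyang, Eryilmaz and Shroff~\cite{OES} proved this for two classes of channels under a recurrence assumption, which they checked numerically; see also~\cite{Nin}. The second is whether it always earns a constant fraction of the optimum. Guha, Munagala and Shi~\cite{GMS} obtained the fraction $1/2$ after modifying the policy with a threshold computed from the whole network.

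Our first contribution is a negative answer to the first question (Theorem~\ref{thm:neg}). The channel parameters stay fixed as the network grows, the time average is taken before the many-user limit, and the comparison is with the true optimum. The failure is not particular to Whittle's formula. An index that is asymptotically optimal on all populations would have to agree with Whittle's on our example, so no such index exists (Theorem~\ref{thm:noindex}).

The mechanism is as follows. A channel that returns a NACK waits until its index reaches the lowest index being served, which acts as a price. A change in price therefore affects the demand for service both at once and after a delay. Two classes with different delays can be tuned so that, at one frequency, their total demand rises with the price. A small fluctuation then grows into a sustained oscillation. Starting the oscillation and stopping it may both be exponentially rare, but starting it is far more likely, so the oscillation determines the long-run average.

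Our second contribution is a positive answer to the second question (Theorem~\ref{thm:pos}): the unmodified policy always earns at least $1/8$ of Whittle's upper bound. As in~\cite{GMS}, we use a price chosen to balance two terms of that bound. The new difficulty is that Whittle's policy leaves channels known to be $\sON$ in order to try others, and arbitrarily many interrupted channels can lose value at the same time. The guarantee yields a queue-dependent policy that needs no arrival rates (Theorem~\ref{thm:queue}).

For general restless bandits, Weber and Weiss~\cite{WW} showed that asymptotic optimality can fail and that a global attractor condition restores it; see also~\cite{Ver,GGY}. Policies that are not priority rules can avoid this condition~\cite{HXCW}. The counterexamples in this literature use specially chosen transition matrices that depend on the action. Here the action only reveals the state of a two-state chain, and the information state is monotone between observations. In the related age-of-information model, the recurrence assumption has been removed for two classes~\cite{KAM}. Our example has two classes with memory, finitely many memoryless classes, and unequal weights. Its loss is small, and it does not decide the special case of exactly two classes with unit weights treated in~\cite{OES}.

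Section~\ref{sec:model} describes the network and Section~\ref{sec:index} the policy. Section~\ref{sec:neg} contains the negative results, Section~\ref{sec:pos} the guarantee, and Section~\ref{sec:queue} the queue-dependent policy.

\section{Network Model} \label{sec:model}
There are $N$ independent channels. The state $s_n(t)\in\{0,1\}$ of channel $n$, where $1$ means $\sON$, is a Markov chain with transition probabilities $\alpha_n=\mathsf{P}_{n,01}>0$ and $\beta_n=\mathsf{P}_{n,10}>0$. We write
\[
x_n=\alpha_n+\beta_n,\qquad \gamma_n=1-x_n,\qquad \pi_n=\alpha_n/x_n,
\]
and assume $\gamma_n\ge0$. A channel with $\gamma_n=0$ is \emph{memoryless}. We drop the subscript when discussing one channel.

In each slot the base station serves at most $M\le N$ channels, chosen on the basis of past feedback. A served channel that is $\sON$ delivers a packet, earns a weight $r_n\ge0$, and returns an ACK. Otherwise it returns a NACK. The model of~\cite{LN} has $M=1$, and the weights represent data rates or queue backlogs.

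The \emph{information state} of a channel is its last feedback together with the age $t\ge1$ of that feedback, or ``unobserved'' if there has been none. Given the history, the channels are independent, and a channel is $\sON$ with probability
\[
\omega=\begin{cases}
v_t\triangleq\pi(1-\gamma^t) & \text{at NACK age $t$,}\\
\pi+(1-\pi)\gamma^t & \text{at ACK age $t$,}\\
\pi & \text{if unobserved.}
\end{cases}
\]
Unless stated otherwise, all channels start unobserved.

The capacity region $\Lambda$ is the closure of the set of achievable throughput vectors. Let $R^*$ be the supremum over policies of the long-run expected weighted throughput per slot, taken as a $\liminf$. Every $\bm\lambda\in\Lambda$ satisfies $\sum_n r_n\lambda_n\le R^*$.

\begin{defn}
A \emph{population} is a finite list of types $(r,\alpha,\beta)$ with masses $\nu_1,\nu_2,\ldots>0$, together with a server mass $0<\mu<\sum_k\nu_k$. At \emph{scale} $L$ it has $\lfloor\nu_kL\rfloor$ channels of type $k$, numbered in the order of the list, and $M=\lfloor\mu L\rfloor$. A policy is \emph{asymptotically optimal} on the population if its long-run weighted throughput is $R^*-o(L)$ as $L\to\infty$.
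\end{defn}

\section{The Index Policy} \label{sec:index}

\subsection{The Policy}
For $t\ge0$ define
\[
\Delta_t=v_{t+1}-v_t=\alpha\gamma^t,\qquad d_t=v_t-t\Delta_t,\qquad D_t=\beta+\Delta_t+d_t .
\]
Whittle's index for the average reward criterion is~\cite{LZ}
\begin{equation} \label{eq:index}
W=\begin{cases}
W_t\triangleq r\,d_t/D_t & \text{at NACK age $t$,}\\
r\omega/(\omega+\beta) & \text{in all other states.}
\end{cases}
\end{equation}
The sequence $W_t$ increases from $W_0=0$ to $W_\infty\triangleq r\pi/(\pi+\beta)$, strictly if $r\gamma>0$. The other states have index at least $W_\infty$. A memoryless channel has the constant index $r\pi$.

\underline{\bf Whittle Index Policy ($\WI$)}:
\begin{enumerate}
\item In each slot, serve $M$ channels with the largest indices~\eqref{eq:index}. Ties may be broken by any rule that uses the history and independent randomness.
\item Update the information states from the feedback.
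\end{enumerate}

\subsection{An Outer Bound}
Suppose one channel is charged a price $p\ge0$ each time it is served. Its \emph{net reward} is the weight earned minus the charge. The \emph{$p$-threshold rule} serves it exactly when $W>p$. The next lemma is a form of the single-channel analysis in~\cite{LZ,GMS}.

\begin{lem} \label{lem:single}
For each $p\ge0$ there are a number $h(p)$ and a bounded function $V$ of the information state with the following properties.
\begin{enumerate}
\item For every state and action, the expected net reward plus the expected change in $V$ is at most $h(p)$. Equality holds for the action of the $p$-threshold rule.
\item Suppose $p$ is not the index of any state, and either $p<W_\infty$ or the channel is memoryless. Then the other action falls short of $h(p)$ by at least a positive constant, uniformly over states.
\item The function $h$ is continuous and nonincreasing, $h(0)=r\pi$, and $h(p)=0$ exactly when $p\ge W_\infty$. If $W_{k-1}\le p<W_k$, then for all $t\ge1$
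\begin{equation} \label{eq:hfacts}
\frac{v_t(r-p)}{\beta}\ge\min(t,k)\,h(p),\qquad h(p)\le \frac{r\Delta_{k-1}}{D_{k-1}} .
\end{equation}
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:single}.
\end{IEEEproof}

Summing part 1 over channels and slots gives Whittle's bound
\begin{equation} \label{eq:outer}
R^*\le\bar R\triangleq\inf_{p\ge0}\,\{Mp+H(p)\},\qquad H(p)\triangleq\sum_{n=1}^N h_n(p).
\end{equation}

\section{Failure of Asymptotic Optimality} \label{sec:neg}

\begin{thm} \label{thm:neg}
There are a population and a constant $\epsilon_0>0$ such that, at every sufficiently large scale, for every initial information state and every tie-breaking rule,
\[
\limsup_{T\to\infty}\frac1T\,\E\bigl[\text{weight earned by $\WI$ in $T$ slots}\bigr]\le(1-\epsilon_0)R^* .
\]
\end{thm}

In the construction, and in Appendices~\ref{app:tune}--\ref{app:loss}, a slot lasts $\eps$ units of time. The \emph{mass} of a set of channels is its size divided by $L$.

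\subsection{Two Slow Classes}
A \emph{slow class} is a triple $(\alpha,\beta,a)$ of positive numbers. Its channels have transition probabilities $\eps\alpha$ and $\eps\beta$, and nominally wait for a time $a$ after a NACK. With $x=\alpha+\beta$ and $\pi=\alpha/x$, put
\[
v(s)=\pi(1-e^{-xs}),\qquad q(s)=1-v(s),\qquad q=q(a).
\]
Let $\delta_s$ be the unit mass at $s$, and let a hat denote the Laplace transform. Define measures $F$, $\Gamma$ and $Y$ on $[0,\infty)$ by
\begin{equation} \label{eq:kernels}
F=q\,\delta_a+v'(s)1_{[0,a]}(s)\,ds,\qquad
\hat\Gamma(z)=\frac{1-e^{-za}}{1-\hat F(z)},\qquad
Y=\delta_0-q\,\Gamma .
\end{equation}
We will see that, to first order, a price signal $u(t)$ lowers the mass served from the class by a multiple of the convolution $Y*u$.

Let $\cA$ be the set of measures on $[0,\infty)$ that consist of atoms and a density, and whose total variation has a finite exponential moment. The measures in~\eqref{eq:kernels} belong to $\cA$ (Appendix~\ref{app:tune}).

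\begin{lem} \label{lem:tune}
There are slow classes $k=1,2$ and numbers $c_1,c_2,g>0$ such that:
\begin{enumerate}
\item $q_1,q_2\le1/10$ and $g\ge20(c_1+c_2)$.
\item The convolution inverse of $g\delta_0+c_1Y_1+c_2Y_2$ is
\[
\sum_{j=1}^J\varrho_je^{\ii\varphi_jt}\,dt+\sigma ,
\]
where $\sigma\in\cA$, $1\le J<\infty$, the $\varphi_j$ are distinct nonzero reals, and $\re\varrho_j>0$ for all $j$.
\item $\hat\Gamma_{k^*}(\ii\varphi_1)\ne0$ for some $k^*\in\{1,2\}$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:tune}.
\end{IEEEproof}

Thus the two classes are on the edge of an oscillatory instability when the capacity left to them grows with the price at slope $g$. We fix the objects of Lemma~\ref{lem:tune}. The symbols $K$ and $O(\cdot)$ denote constants that depend only on them. We then choose a small $\eta>0$, next an $\eps>0$ that is small in terms of $\eta$ and makes $\eta^2/\eps$ an integer, and finally let $L\to\infty$.

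\subsection{The Population}
Call $(W-1)/\eps$ the \emph{level} of a state.

\subsubsection{Slow channels}
For class $k$ let
\[
w_k(s)=\rho_k-\frac{\beta_k+v_k'(s)}{v_k(s)-s\,v_k'(s)},
\]
where $\rho_k$ makes $w_k(a_k)=0$. Since $v_k''<0$, we have $w_k'>0$. Let $A_k$ be the inverse of $w_k$ near $0$, and give the class the mass $\nu_k$ defined by
\[
f_k=c_k/A_k'(0),\qquad \nu_k=f_k\bigl(a_k+v_k(a_k)/\beta_k\bigr).
\]
Direct integration gives
\begin{equation} \label{eq:balance}
f_k\int_0^{a_k}q_k(s)\,ds=\nu_k(1-\pi_k).
\end{equation}
With $t_k=\lceil a_k/\eps\rceil$, choose the weight $r_k$ so that $W_{t_k-1}<1<W_{t_k}$. Expanding~\eqref{eq:index} gives $r_k=1+\eps\rho_k+O(\eps^2)$. It also shows that the level at a time $s$ after a NACK is $w_k(s)+O(\eps)$, uniformly for $s$ near $a_k$. Unobserved and ACK states have level at least $w_k(\infty)-O(\eps)>\eta^2$.

Under the $1$-threshold rule, a class-$k$ channel is an irreducible aperiodic chain on NACK ages $1,\ldots,t_k$ and ACK age $1$. Let $\psi_k$ be its stationary law. The measure $\nu_k\psi_k$ gives each NACK age the mass $f_k\eps+O(\eps^2)$. The stationary mass served from the two classes is
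\[
b^*=\sum_{k=1}^2(\nu_k-f_ka_k)+O(\eps).
\]

\subsubsection{Memoryless channels}
Let $[u]_b$ denote the point of $[-b,b]$ nearest to $u$, and define
\[
C(u)=gu+\eta\bigl(u-2[u]_{\eta^3}\bigr).
\]
The slope of $C$ is $g-\eta$ near $0$ and $g+\eta$ elsewhere. For each integer $i$ with $|i\eps|\le\eta^2$ we add a memoryless type, called \emph{rung $i$}, with transition probabilities $1/2$ and weight $2(1+i\eps^2)$. Its level is $i\eps$. The two extreme rungs have mass $\nu_1+\nu_2+1$ each. Every other rung $i$ has mass $C((i+\frac12)\eps)-C((i-\frac12)\eps)$. The server mass $\mu$ is $b^*$, plus the mass of the rungs $i>0$, plus half the mass of rung $0$.

\subsubsection{The price}
Let $u(t)$ be the lowest level served by $\WI$ in the slot containing time $t$. Fewer than $M$ channels have level above $\eta^2$, and the rungs contain more than $M$ channels. Hence $|u(t)|\le\eta^2$. In particular, after the first slot each slow channel has ACK age $1$ or is in a NACK state.

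Let $\nu_k-f_ka_k+B_k(t)$ be the mass served from class $k$. Counting the rungs that are served gives
\begin{equation} \label{eq:supply}
u(t)=\bigl[C^{-1}(B_1(t)+B_2(t))\bigr]_{\eta^2}+O(\eps),
\end{equation}
and $B_1(t)+B_2(t)=C(u(t))+O(\eps)$ whenever $|u(t)|<\eta^2$.

\subsection{Quiet Slots Are Rare}
Put $S=\eta^{-1/2}$ and $\kappa=\sqrt\eps$.

\begin{defn}
The slot starting at time $t\ge2S$ is \emph{quiet} if $|u|\le\eps$ on $[t-2S,t)$ and, for $k=1,2$, the vector of masses of class-$k$ channels in the various information states is within $\ell_1$ distance $\eps$ of $\nu_k\psi_k$.
\end{defn}

\begin{lem} \label{lem:loss}
Suppose that, for all large $L$, the upper long-run expected fraction of quiet slots is at most $1/2$. Then the conclusion of Theorem~\ref{thm:neg} holds.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:loss}.
\end{IEEEproof}

The only random quantities we need to control are
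\[
Z_k(t)=\frac1L\sum_{n\text{ in class }k}\bigl(\pi_k-\omega_n(t)\bigr),\qquad k=1,2 .
\]
They normally stay near zero. We consider the path they follow when class $k^*$ receives a few extra NACKs during a time $T_0=1/|\varphi_1|$. Let
\[
\zeta(t)=\int_0^{\min(t,T_0)}e^{-x_{k^*}(t-s)}\,ds\quad(t\ge0),
\]
and put $\zeta_{k^*}=\kappa\zeta$ and $\zeta_k=0$ for the other class. In the next two lemmas time is measured from the start of a quiet slot.

\begin{lem} \label{lem:trap}
There is a time $T_1$, independent of $L$, with the following property. Let $T_2\ge T_1$. On any sample path on which, for $k=1,2$,
\begin{equation} \label{eq:event}
\sup_{[0,T_1]}|Z_k-\zeta_k|\le\eps^{3/4}\quad\text{and}\quad\sup_{[0,T_2]}|Z_k-\zeta_k|\le\eta^6,
\end{equation}
no slot starting in $[T_1,T_2]$ is quiet.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:trap}.
\end{IEEEproof}

\begin{lem} \label{lem:prob}
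Let $\chi=\eta^{12}/(4\nu_1+4\nu_2)$ and $T_2=e^{\chi L}$. For large $L$, given any history up to a quiet slot, event~\eqref{eq:event} has probability at least $e^{-\chi L/2}$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:prob}.
\end{IEEEproof}

The remaining step compares two exponential rates, as in the theory of metastability~\cite{FW}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:neg}]
Take $T_2=e^{\chi L}$. Call a quiet slot at time $t$ a \emph{launch} if no slot starting in $[t+T_1,t+T_2]$ is quiet. Two launches that are at most $T_2$ apart are less than $T_1$ apart. So an interval of length $T_2$ contains at most $T_1/\eps+1$ launches. By Lemmas~\ref{lem:trap} and~\ref{lem:prob}, the probability that a slot is quiet is at most $e^{\chi L/2}$ times the probability that it is a launch. The upper long-run expected fraction of quiet slots is therefore at most
\[
e^{\chi L/2}\,(T_1+\eps)/T_2=(T_1+\eps)e^{-\chi L/2}.
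\]
This tends to zero, and Lemma~\ref{lem:loss} applies.
\end{IEEEproof}

\subsection{No Other Index Is Asymptotically Optimal}
An \emph{index rule} is given by a real function $I(r,\alpha,\beta,\omega)$. It serves the $M$ channels with the largest values of $I$, and breaks ties in favor of smaller channel numbers. This class contains the myopic policy, $\WI$, and the variant of $\WI$ in~\cite{OES}.

\begin{thm} \label{thm:noindex}
No index rule is asymptotically optimal on every population.
\end{thm}
\begin{IEEEproof}
Suppose $I$ is such a rule. Write $I[p]$ for its value on the memoryless type with transition probabilities $1/2$ and Whittle index $p>0$. Take two such types $p<p'$, listed in this order, with unit masses and $\mu=1$. Optimality forces $I[p]<I[p']$.

Now take either slow type of Theorem~\ref{thm:neg}, followed by the memoryless type with index $p\in(W_{k-1},W_k)$, again with unit masses and $\mu=1$. A slow channel is served exactly when its value of $I$ is at least $I[p]$. The weighted throughput is $Lp$ plus the net rewards of the slow channels at price $p$, and the $p$-threshold rule is feasible. So each slow channel must earn $h(p)>0$ per slot. In particular, it must be served when unobserved.

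The rule must also agree with the $p$-threshold rule at ACK age $1$ and at NACK ages $1,\ldots,k$. Indeed, from any state the threshold rule reaches each of these states within $k+2$ slots with probability bounded below. A disagreement at one of them would make wrong actions occur with positive frequency, which Lemma~\ref{lem:single}(2) excludes.

Letting $k$ and $p$ vary, and using that $I[p]$ is strictly increasing, we obtain two facts. At NACK age $t$ the value of $I$ exceeds $I[p]$ if $p<W_t$ and is below $I[p]$ if $p>W_t$. In the unobserved state and at ACK age $1$ it exceeds $I[p]$ for all $p<W_\infty$.

Apply the rule to the population of Theorem~\ref{thm:neg}. By these facts it ranks the states of level above $\eta^2$ ahead of all others, and it ranks the others by level whenever their levels differ. The former are held by fewer than $M$ channels and are all served, so slow channels never reach ACK age $2$. The rule thus coincides with $\WI$ under some tie-breaking, which contradicts Theorem~\ref{thm:neg}.
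\end{IEEEproof}

\section{A Throughput Guarantee for Every Network} \label{sec:pos}

\begin{thm} \label{thm:pos}
For every network of Section~\ref{sec:model}, every initial information state and every $T\ge1$,
\[
\E\bigl[\text{weight earned by $\WI$ in $T$ slots}\bigr]\ge\frac{T\bar R}{8}-\sum_{n=1}^N\frac{r_n}{\beta_n}.
\]
In particular, the long-run weighted throughput of $\WI$ is at least $R^*/8$.
\end{thm}

After an ACK, the index of a channel stays high for some time even if the channel is interrupted. We record this with one timer for each height $z>0$. An ACK sets the timer to
\[
\bar\tau(z)=\text{the length of }\bigl\{s\in[0,1/\beta):\ r(1-\beta e^{\beta s})>z\bigr\}.
\]
At ACK age $t$ the timer reads $\tau(z)=(\bar\tau(z)-t+1)^+$. In all other states it reads $0$. If the channel is served, the expected next reading is $\omega\bar\tau(z)$.

\begin{lem} \label{lem:timer}
In every state, $\tau(z)=0$ for $z\ge W$, and
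\begin{equation} \label{eq:drain}
\tau(z)-\omega\bar\tau(z)\le\omega+\beta\le1\quad\text{for all $z$.}
\end{equation}
For every $w\ge0$,
\begin{equation} \label{eq:gain}
2r+\int_w^\infty\bar\tau(z)\,dz\ge\frac{r-w}{\beta}.
\end{equation}
\end{lem}

A channel that waits after a NACK will accumulate credit, part of which is lost if the channel is then served at a high price. The next lemma bounds that loss.

\begin{lem} \label{lem:credit}
If $W_j\le p<W_{j+1}$ and $t>j$, then
\[
\frac{v_t(r-W_t)}{\beta}-W_t+\frac p3\ge(2j-t)^+\,h(p).
\]
\end{lem}
\begin{IEEEproof}[Proof of Lemmas~\ref{lem:timer} and~\ref{lem:credit}]
See Appendix~\ref{app:timer}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:pos}]
We may assume some weight is positive. Choose $p>0$ with $Mp=3H(p)$, and write $H=H(p)$ and $h_n=h_n(p)$. By~\eqref{eq:outer}, $\bar R\le4H$.

Let $\Phi(z)$ be the sum of the $M$ largest timers at height $z$, and let $\Phi=\int_p^\infty\Phi(z)\,dz$. For a channel with $h>0$, let $k$ satisfy $W_{k-1}\le p<W_k$. Its \emph{credit} at NACK age $t$ is
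\[
\Psi=h\cdot\bigl(\min\{t-1,\ 2k-1-t\}\bigr)^+ .
\]
In all other cases $\Psi=0$. We have $\int_0^\infty\bar\tau\le r/\beta$, and $\Psi\le kh\le r/\beta$ by~\eqref{eq:hfacts}. So $\Phi+\sum_n\Psi_n$ lies between $0$ and $2\sum_nr_n/\beta_n$. It suffices to show that, in every slot and given the history,
\begin{equation} \label{eq:drift}
\E\Bigl[2\cdot(\text{weight earned})+\text{change in }\Bigl(\Phi+\sum_n\Psi_n\Bigr)\Bigr]\ge H .
\end{equation}
Let $P$ be the smallest index served. At a height $z\ge P$, every positive timer belongs to a served channel. Hence
\begin{equation} \label{eq:high}
\E[\text{change in }\Phi(z)]\ge\sum_{n\text{ served}}\bigl(\omega_n\bar\tau_n(z)-\tau_n(z)\bigr),\qquad z\ge P .
\end{equation}

\emph{Case 1: $P\le p$.} By~\eqref{eq:high}, the left side of~\eqref{eq:drift} is at least a sum of one term per channel. We show that each term is at least $h$.
\begin{itemize}
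\item An idle channel has $W\le p$. If $h>0$, it has NACK age $t<k$, and its credit rises by $h$. If $h=0$, its term is $0$.
\item A served channel that is unobserved or in an ACK state has no credit. By~\eqref{eq:drain} its timers lose at most $(\omega+\beta)W=r\omega$ in total. Its term is at least $r\omega\ge r\pi\ge h$.
\item A served channel at NACK age $t$ has zero timers, so its term is nonnegative if $h=0$. Otherwise, by~\eqref{eq:gain} and~\eqref{eq:hfacts}, its term is at least $v_t(r-p)/\beta-(\min(t,k)-1)h\ge h$.
\end{itemize}

\emph{Case 2: $P>p$.} By~\eqref{eq:drain}, no timer loses more than $1$ in expectation. So $\Phi(z)$ loses at most $M$ in expectation for $p\le z<P$. We combine this with~\eqref{eq:high} and then apply~\eqref{eq:gain} with $w=W_n$. Twice the expected weight earned plus the expected change in $\Phi$ is at least
\[
\sum_{n\text{ served}}\Bigl(2r_n\omega_n-(W_n-p)+\omega_n\int_{W_n}^\infty\bar\tau_n\Bigr)
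\ge\sum_{n\text{ served}}\Bigl(p+\frac{\omega_n(r_n-W_n)}{\beta_n}-W_n\Bigr).
\]
For a served channel that is unobserved or in an ACK state, the last summand equals $p$, and there is no credit to lose. A served channel in a NACK state has age $t\ge k$ and credit at most $h+(2k-2-t)^+h$. By Lemma~\ref{lem:credit} with $j=k-1$, its summand minus its credit is at least $2p/3-h$. An idle channel loses at most $h$ of its credit. The left side of~\eqref{eq:drift} is therefore at least $2Mp/3-H=H$.
\end{IEEEproof}

\section{A Queue-Dependent Index Policy} \label{sec:queue}
Suppose packets for user $n$ arrive at rate $\lambda_n$. Arrivals are bounded, i.i.d.\ over slots, and independent of the channels. Let $U_n(t)$ be the backlog, with $U_n(0)=0$, and write $|\bm U|=\sum_nU_n$. A served user with an empty queue is sent a dummy packet. As in~\cite{LN} we work with frames. As in~\cite{CBWM}, their length grows sublinearly with the backlog.

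\underline{\bf Queue-Dependent Whittle Index Policy ($\QWI$)}:
\begin{enumerate}
\item At the start of a frame, set $r_n=U_n$ for all $n$ and $T=\lceil\sqrt{1+|\bm U|}\,\rceil$.
\item Run $\WI$ with these weights for $T$ slots, and then start a new frame.
\end{enumerate}

\begin{thm} \label{thm:queue}
If $8\bm\lambda$ is interior to $\Lambda$, then under $\QWI$ we have $\limsup_{t\to\infty}\frac1t\sum_{s<t}\E|\bm U(s)|<\infty$.
\end{thm}
\begin{IEEEproof}
Choose $\epsilon>0$ with $8(\bm\lambda+\epsilon\bm 1)\in\Lambda$. For the weights of a frame, $\bar R\ge8\sum_nU_n(\lambda_n+\epsilon)$. By Theorem~\ref{thm:pos}, the conditional expected change of $\frac12\sum_nU_n^2$ over the frame is at most
\[
K_1T^2-\epsilon T|\bm U|+\frac{|\bm U|}{\min_n\beta_n}\le K_2-\frac\epsilon2\,T|\bm U| ,
\]
where $K_1$ and $K_2$ do not depend on $\bm U$. At most $t$ frames start before slot $t$. Summing over them shows that the expected total of $T|\bm U|$ over these frames is at most $2K_2t/\epsilon$. Since arrivals are bounded, the backlog summed over the slots of a frame is at most a constant times $1+T|\bm U|$. The claim follows.
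\end{IEEEproof}

\section{Conclusion}
For heterogeneous Markov $\sON/\sOFF$ channels, ranking channels by individual indices cannot give asymptotic optimality on all populations. Some assumption, such as the recurrence assumption of earlier work, is therefore needed in general. Whittle's policy is nevertheless within an absolute constant of optimal in every network.

We have not optimized the constant $1/8$. Measured against $\bar R$, no policy can guarantee more than $1-1/e$~\cite{GMS}. The exact worst case of $\WI$, and the largest loss it can suffer in the many-user limit, remain to be determined.

\appendices

\section{} \label{app:single}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:single}]
Suppose first that $W_{k-1}\le p<W_k$. Put
\[
h=\frac{(r-p)v_k-p\beta}{k\beta+v_k},\qquad \ell=\frac{r-p-h}{\beta}=\frac{k(r-p)+p}{k\beta+v_k}>0 .
\]
Then $v_k\ell=p+kh$. For $j\in\{k-1,k\}$ we have $v_k-k\Delta_j=d_j$, and hence $h-\Delta_j\ell=D_j(W_j-p)/(k\beta+v_k)$. Thus
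\begin{equation} \label{eq:slopes}
\Delta_k\ell<h\le\Delta_{k-1}\ell,
\end{equation}
and the second inequality is strict if $p>W_{k-1}$.

Let $V=(t-1)h$ at NACK ages $t\le k$, and $V=\omega\ell-p-h$ in all other states. The two formulas agree at NACK age $k$. If the channel is served, its expected net reward plus the expected next value of $V$ is $\omega\ell-p$. So the threshold rule attains $h$ in every state. Serving at NACK age $t<k$ falls short by $\sum_{s=t}^{k-1}(\Delta_s\ell-h)\ge\Delta_{k-1}\ell-h$. Idling in any other state falls short by $h-\ell x(\pi-\omega)\ge h-\Delta_k\ell$. This proves parts 1 and 2 for $p<W_\infty$.

For $p\ge W_\infty$ take $h=0$ and $V=(\omega(r-p)/\beta-p)^+$. This is positive exactly when $W>p$, and it does not increase in an idle slot. If $V>0$ at ACK age $1$, then serving gives a net reward plus next value of $\omega(r-p)/\beta-p$. Otherwise $V\equiv0$, and serving gives $r\omega-p\le0$. This proves part 1, and part 2 for memoryless channels.

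By part 1, $h(p)$ is the optimal long-run net reward. It is therefore continuous and nonincreasing, with $h(0)=r\pi$. The sequence $v_t$ is concave and nondecreasing with $v_0=0$, so $v_k\ell\ge kh$ gives $v_t\ell\ge\min(t,k)h$. This yields the first inequality in~\eqref{eq:hfacts}. For the second, let $j=k-1$. By~\eqref{eq:slopes},
\[
h(\beta+\Delta_j)\le\Delta_j(r-p)\le\Delta_j(r-W_j)=r\Delta_j(\beta+\Delta_j)/D_j .
\]
\end{IEEEproof}

\section{} \label{app:tune}
We use the following result of Callier and Desoer~\cite{CD}; see also~\cite[Sec.~7.1]{CZ}. \emph{Let $\mathsf m\in\cA$, and suppose $|\hat{\mathsf m}(z)|$ is bounded away from zero for large $|z|$ in the half-plane $\re z\ge0$. Then $\hat{\mathsf m}$ has finitely many zeros in this half-plane, and $1/\hat{\mathsf m}$ minus its principal parts at these zeros is the transform of a member of $\cA$.}

For a slow class,
\begin{equation} \label{eq:Fhat}
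\hat F(z)=qe^{-za}+\alpha\,\frac{1-e^{-(z+x)a}}{z+x}.
\end{equation}
The measure $F$ is a probability law with a density component and mean $\bar F=\int_0^aq(s)\,ds>qa$. So the only zero of $1-\hat F$ in $\re z\ge0$ is a simple zero at $0$, and
\begin{equation} \label{eq:renewal}
\frac1{1-\hat F(z)}=\frac1{\bar Fz}+\hat\sigma_F(z),\qquad\sigma_F\in\cA .
\end{equation}
It follows that $\Gamma,Y\in\cA$ and $\hat Y(0)=1-qa/\bar F>0$. As $|z|\to\infty$ in $\re z\ge0$,
\begin{equation} \label{eq:hf}
\hat Y(z)=\frac{1-q}{1-qe^{-za}}+o(1),
\end{equation}
and the main term has real part at least $(1-q)/2$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tune}]
({\bf Class 1}) Start from any triple with $q<1/10$ and replace it by $(\alpha/\Theta,\beta/\Theta,\Theta a)$. This preserves $q$ and replaces $\hat Y(z)$ by $\hat Y(\Theta z)$. Take $\Theta$ large with $e^{-\ii\Theta a}=-\ii$. By~\eqref{eq:hf}, $\hat Y_1(\ii)$ is close to $(1-q)/(1+\ii q)$. In particular, $\im\hat Y_1(\ii)<0$ and $|\hat Y_1(\ii)|<2$.

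({\bf Class 2}) Let $\alpha\to\infty$ with $\beta$ and $a$ fixed. Then $xq\to\beta$, and by~\eqref{eq:Fhat}, $x(1-\hat F(z))\to z+\beta(1-e^{-za})$. For a small $\vartheta>0$, choose $a$ with $e^{-\ii a}=e^{\ii\vartheta}$ and put $\beta=1.01/\sin\vartheta$. Then $q\to0$ and
\[
\hat Y_2(\ii)\to\frac{\ii}{\ii+\beta(1-e^{\ii\vartheta})}=\frac{-1}{0.01+1.01\,\ii\tan(\vartheta/2)} .
\]
The limit has positive imaginary part and tends to $-100$ as $\vartheta\to0$. Define
\[
c(\varphi)=-\im\hat Y_2(\ii\varphi)\big/\im\hat Y_1(\ii\varphi)
\]
wherever the denominator is nonzero. Taking $\vartheta$ small and then $\alpha$ large, we obtain $q_2<1/10$ and, for $\varphi$ near $1$,
\begin{equation} \label{eq:cross}
0<c(\varphi)<1,\qquad c(\varphi)\hat Y_1(\ii\varphi)+\hat Y_2(\ii\varphi)\in(-\infty,-40).
\end{equation}

({\bf Transversality}) The functions $\im\hat Y_k(\ii\varphi)$ are real analytic and not identically zero, so each has countably many zeros. After a small change of $\Theta$, which preserves~\eqref{eq:cross}, their only common zero is $\varphi=0$.

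The function $c$ is not constant near $1$. Otherwise $c(1)\hat Y_1+\hat Y_2$ would be real on the whole imaginary axis. By reflection it would extend to a bounded entire function, and so it would be constant. But it is positive at $0$ and negative at $\ii$. Since $c$ has only countably many critical values, we can choose $\varphi$ near $1$ such that $c_1=c(\varphi)$ is not one of them. Put $c_2=1$ and $Q=c_1\hat Y_1+\hat Y_2$. By these choices, whenever $\varphi\ne0$ and $Q(\ii\varphi)$ is real,
\begin{equation} \label{eq:transversal}
\re Q'(\ii\varphi)=\frac{d}{d\varphi}\im Q(\ii\varphi)\ne0 .
\end{equation}

({\bf Choice of $g$}) Let $g$ be the largest real number such that $g+Q$ has a zero in $\re z\ge0$. It exists because $Q$ is bounded and has positive real part for large $|z|$. By~\eqref{eq:cross}, $g>40$, which gives part 1.

By maximality and the open mapping theorem, all these zeros lie on the imaginary axis. Call them $\ii\varphi_j$. They are nonzero because $Q(0)>0$, and simple by~\eqref{eq:transversal}. The residues $\varrho_j=1/Q'(\ii\varphi_j)$ have nonzero real part. Increasing $g$ by a small amount $s$ moves the zero $\ii\varphi_j$ by $-s\varrho_j+O(s^2)$, so maximality forces $\re\varrho_j>0$. The result of Callier and Desoer now gives part 2. Finally, if both $\hat\Gamma_k(\ii\varphi_1)$ vanished, then $Q(\ii\varphi_1)=c_1+c_2>0$, which is false.
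\end{IEEEproof}

\section{} \label{app:trap}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:trap}]
Stamp each NACK with the time at which its slot ends. For $t\ge0$ let $G_k(t)$ be the number of class-$k$ NACKs stamped in $(0,t]$, divided by $L$. For $t<0$ put $G_k(t)=f_kt$. Since slot $0$ is quiet, $G_k$ counts, with error $O(\eps)$, the last NACKs of the channels then in a NACK state, on every subinterval of $(-a_k,0]$. Older last NACKs have mass $O(\eps)$. Put $y_k(t)=G_k(t)-f_kt$, and redefine $u$, $B_k$ and $\zeta_k$ to be zero at negative times.

Choose $\theta=K\eta^2\ge\eta^2$ so that $|A_k(u)-a_k|\le\theta/4$ for $|u|\le\eta^2$. For a horizon $T\le T_2$ write
\[
\|\phi\|=\sup_{0\le t\le T}|\phi(t)|,\qquad
\osc\phi=\sup\{|\phi(t)-\phi(s)|:\ s,t\le T,\ |t-s|\le\theta\},
\]
and define
\[
\delta=\eps+\max_k\|Z_k-\zeta_k\|,\qquad E_k=\osc y_k+c_k\osc u,\qquad
\cR=\theta\bigl(\|u\|+\kappa+E_1+E_2\bigr)+\delta .
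\]

({\bf Two conservation laws}) Fix a class and drop $k$. At price $u$, a channel in a NACK state is served if the time since its NACK exceeds $A(u)+K\eps$. It is idle if that time is below $A(u)-K\eps$. Fix $t\in[0,T]$. Let $A^-$ and $A^+$ be the minimum and the maximum of $A(u(t'))$ over $t'\in[t-\theta,t]$, respectively decreased and increased by a sufficiently large multiple of $\eps$. Both are within $\theta/2$ of $a$.

A NACK stamped in $(t-A^-,t]$ has not been followed by a service up to and including the current slot. This is clear for times in $[t-\theta,t]$, and at earlier times its age was below $a-\theta/2$. A NACK stamped at or before $t-A^+$ has been followed by a service before the current slot, apart from a mass $O(\eps)$ in slot $0$.

Now consider two sets of channels: those that are idle in the current slot, and those that are in a NACK state. Identify each channel with its last NACK. Up to mass $O(\eps)$, each set contains all NACKs in $(t-A^-,t]$ and only NACKs in $(t-A^+,t]$. Since $fA(u)=fa+cu+O(u^2)$,
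\begin{equation} \label{eq:edge}
\bigl|G(t-a)-G(t-A^\pm)-cu(t)\bigr|\le E+K\cR .
\end{equation}

The idle mass is $fa-B(t)+O(\eps)$, and $G(t)-G(t-a)=fa+y(t)-y(t-a)$. Hence
\begin{equation} \label{eq:count}
\bigl|B(t)+y(t)-y(t-a)+cu(t)\bigr|\le E+K\cR .
\end{equation}

Next we compute $\frac1L\sum_n(1-\omega_n(t))=\nu(1-\pi)+Z(t)+O(\eps)$ in a second way. A channel at ACK age $1$ has $1-\omega=O(\eps)$. A channel whose last NACK is stamped $s$ has $1-\omega=q(t-s)+O(\eps)$. Integration by parts and~\eqref{eq:balance} give
\[
\int_{(t-a,t]}q(t-s)\,dG(s)=\nu(1-\pi)+y(t)-(F*y)(t).
\]
The NACKs counted in~\eqref{eq:edge} have $1-\omega=q+O(\theta)$. Therefore
\begin{equation} \label{eq:belief}
\bigl|y(t)-(F*y)(t)+qc\,u(t)-\zeta_k(t)\bigr|\le qE+K\cR .
\end{equation}
Relations~\eqref{eq:supply}, \eqref{eq:count} and~\eqref{eq:belief} hold trivially for $t<0$.

({\bf Regularity}) By~\eqref{eq:renewal}, $|y(t)-y(s)|\le K\|y-F*y\|$ for $s,t\le T$ with $|t-s|\le a+1$. By~\eqref{eq:belief}, this bound is at most $K\cR/\theta$. Shifting the density of $F$ by at most $\theta$ changes it by a function with integral $0$ and $L^1$ norm at most $K\theta$. So the convolution of this density with $y$ has oscillation at most $K\cR$. Also $\osc\zeta_k\le K\theta\kappa$. Taking oscillations in~\eqref{eq:belief}, \eqref{eq:count} and~\eqref{eq:supply} gives, in turn,
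\[
\osc y_k\le3q_kE_k+K\cR,\qquad \osc B_k\le4E_k+K\cR,\qquad
\osc u\le\frac8g(E_1+E_2)+K\cR .
\]
By Lemma~\ref{lem:tune}(1), $E_1+E_2\le0.7(E_1+E_2)+K\cR$. Since $\theta$ is small, we conclude that
\begin{equation} \label{eq:reg}
E_1+E_2+\cR\le K\bigl(\eta^2(\|u\|+\kappa)+\delta\bigr).
\end{equation}

({\bf The price equation}) Let $T^*$ be the first time at which $|u|>\eta^2/2$. Since $\delta\le2\eta^6$, \eqref{eq:reg} gives $\osc u=O(\eta^4)$. So $|u|<\eta^2$ on $[0,\min(T^*,T_2)]$, including the right endpoint. We work on this interval. We will find that $|u|\le K\eta^3$ on it, which shows that $T^*>T_2$.

Use $y(t)-y(t-a)=(\Gamma*(y-F*y))(t)$ to eliminate $y$ between~\eqref{eq:count} and~\eqref{eq:belief}. This gives $B_k=-c_kY_k*u-\Gamma_k*\zeta_k$, with an error bounded as in~\eqref{eq:reg}. Since $B_1+B_2=C(u)+O(\eps)$,
\begin{equation} \label{eq:price}
(g\delta_0+c_1Y_1+c_2Y_2)*u=\phi\triangleq\eta\bigl(2[u]_{\eta^3}-u\bigr)-\kappa\,\Gamma_{k^*}*\zeta+e,
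\end{equation}
where $\|e\|\le K(\eta^2(\|u\|+\kappa)+\delta)$. By Lemma~\ref{lem:tune}(2),
\begin{equation} \label{eq:modes}
u(t)=\sum_{j=1}^Je^{\ii\varphi_jt}\xi_j(t)+(\sigma*\phi)(t),\qquad
\xi_j(t)\triangleq\varrho_j\int_0^te^{-\ii\varphi_js}\phi(s)\,ds .
\end{equation}
Write $|\xi|=\max_j|\xi_j|$. Because $|2[u]_{\eta^3}-u|\le|u|$ and $\eta$ is small, \eqref{eq:modes} implies
\begin{equation} \label{eq:ubound}
\|u\|\le K\bigl(\|\xi\|+\kappa+\delta\bigr).
\end{equation}

({\bf The first window}) Divide time into windows of length $S=\eta^{-1/2}$, and put $X_m=|\xi(mS)|$. We will have $T_1>S$, so $\delta\le2\eps^{3/4}\le\eta^2\kappa$ on the first window. There, by~\eqref{eq:price} and~\eqref{eq:ubound},
\[
\xi_j(t)=-\kappa\varrho_j\int_0^te^{-\ii\varphi_js}(\Gamma_{k^*}*\zeta)(s)\,ds+O\bigl(\sqrt\eta\,(\|\xi\|+\kappa)\bigr).
\]
The function $\Gamma_{k^*}*\zeta$ decays exponentially. Its transform at $\ii\varphi_1$ is nonzero, by Lemma~\ref{lem:tune}(3) and because $\hat\zeta(z)=(1-e^{-zT_0})/(z(z+x_{k^*}))$. Hence, for small $\eta$,
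\begin{equation} \label{eq:first}
\sup_{[0,S]}|\xi|\le K\kappa,\qquad X_1\ge\kappa/K .
\end{equation}

({\bf Later windows}) Let $t_0=mS$ with $m\ge1$. Assume that, for a constant $K_1$ independent of $\eta$ and $\eps$,
\begin{equation} \label{eq:hyp}
\kappa+\sup_{[0,t_0]}|\xi|\le K_1X_m,\qquad\text{and $\delta\le\eta^2X_m$ up to the end of the window.}
\end{equation}
In this step the implied constants may depend on $K_1$. For $t\ge S$, both $\Gamma_{k^*}*\zeta$ and $\sigma*\Gamma_{k^*}*\zeta$ are $O(\eta^2)$, by exponential decay. So $|\phi|\le K\eta\|\xi\|$ in the window. Since $\eta S=\sqrt\eta$, it follows that $\|\xi\|=O(X_m)$ up to the end of the window, and that within the window
\begin{equation} \label{eq:slow}
\xi(t)=\xi(t_0)+O(\sqrt\eta X_m),\qquad u(t)=\sum_je^{\ii\varphi_jt}\xi_j(t_0)+O(\sqrt\eta X_m).
\end{equation}
These bounds also hold on a final, incomplete window. On a complete window, because the $\varphi_j$ are distinct,
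\begin{equation} \label{eq:avg}
\int_{t_0}^{t_0+S}e^{-\ii\varphi_jt}u(t)\,dt=S\,\xi_j(t_0)+O(X_m).
\end{equation}
Put $\varrho_-=\min_j\re\varrho_j$, $\varrho_+=\max_j|\varrho_j|$ and $K_0=4\varrho_+/\varrho_-$. In the window, $\phi=\eta(2[u]_{\eta^3}-u)+O(\eta^2X_m)$. For small $\eta$ we obtain three facts.
\begin{enumerate}
\item By~\eqref{eq:slow}, $X_m/2\le|\xi(t)|\le2X_m$ throughout the window.
\item Suppose $X_m\le\eta^3/(2J)$. Then $|u|\le\eta^3$ in the window, and~\eqref{eq:avg} gives $\xi_j(t_0+S)=(1+\sqrt\eta\,\varrho_j)\xi_j(t_0)+O(\eta X_m)$. So $X_{m+1}\ge(1+\sqrt\eta\,\varrho_-/2)X_m$.
\item In all cases, $|\xi_j(t_0+S)-(1-\sqrt\eta\,\varrho_j)\xi_j(t_0)|\le2\varrho_+\sqrt\eta\,\eta^3+O(\eta X_m)$. So $X_{m+1}\le X_m$ if $X_m\ge K_0\eta^3$.
\end{enumerate}

({\bf Induction}) By these facts and~\eqref{eq:first}, $X_m$ grows geometrically until it exceeds $\eta^3/(2J)$. This takes at most $m_1$ windows, where $m_1$ depends only on $\eta$ and $\eps$. From then on
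\begin{equation} \label{eq:band}
\eta^3/(4J)\le X_m\le2K_0\eta^3 .
\end{equation}
Put $T_1=(m_1+3)S$. We check that~\eqref{eq:hyp} holds at each step. Its first part follows from~\eqref{eq:first}, fact 1, and either monotone growth or~\eqref{eq:band}. The resulting $K_1$ depends only on $J$, $K_0$ and the constant in~\eqref{eq:first}. For the second part, \eqref{eq:event} gives $\delta\le2\eps^{3/4}\le\eta^2X_1$ during the growth, and $\delta\le2\eta^6\le\eta^2X_m$ afterwards.

By~\eqref{eq:ubound} we now have $\|u\|\le K\eta^3$, so $T^*>T_2$ as claimed. If $t\in[T_1,T_2]$, then $[t-2S,t)$ contains a window on which~\eqref{eq:band} holds. By~\eqref{eq:avg}, somewhere in that window $|u|\ge X_m/2>\eps$. So a slot starting at $t$ is not quiet.
\end{IEEEproof}

\section{} \label{app:prob}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:prob}]
Write $\gamma_k=1-\eps x_k$. Given the history, the feedback bits of the served channels are independent with means $\omega_n$, and
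\begin{equation} \label{eq:Zrec}
Z_k(t+\eps)=\gamma_kZ_k(t)-\frac{\gamma_k}{L}\sum_{n\text{ served in class }k}\bigl(s_n(t)-\omega_n(t)\bigr).
\end{equation}
The mean of $\omega$ under $\psi_k$ is $\pi_k$, so $Z_k(0)=O(\eps)$.

({\bf The extra NACKs}) In each slot starting in $[0,T_0)$, pick the $\lfloor\kappa\eps L\rfloor$ lowest-numbered class-$k^*$ channels at ACK age $1$, or all of them if there are fewer. These channels are served. Let $\mathbb Q$ be the law of the feedback process when the picked channels are forced to return NACKs and all other feedback is drawn as usual. At most $\kappa(T_0+1)L$ outcomes are forced, and each has true probability $\eps\beta_{k^*}$. So every event $\mathcal E$ of the feedback process satisfies
\[
\Pr[\mathcal E]\ge(\eps\beta_{k^*})^{\kappa(T_0+1)L}\,\mathbb Q[\mathcal E]\ge e^{-\chi L/3}\,\mathbb Q[\mathcal E].
\]
The last step holds for small $\eps$, because $\sqrt\eps\log(1/\eps)\to0$ and $\chi$ does not depend on $\eps$. It remains to show that~\eqref{eq:event} has $\mathbb Q$-probability tending to $1$, uniformly over the initial history.

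At time $0$, class $k^*$ has mass at least $1/K$ at ACK age $1$. A channel that is not picked stays in this state with probability $1-\eps\beta_{k^*}$ per slot, and the total mass picked is $O(\kappa)$. So, with probability tending to $1$, there are always enough channels to pick. The forced outcomes then add $\kappa\eps(1+O(\eps))$ per slot to the right side of~\eqref{eq:Zrec}. The other outcomes add a term with conditional mean $0$ and variance $O(1/L)$. The number of these slots does not depend on $L$. By Chebyshev's inequality, with probability tending to $1$, we have $Z_k=\zeta_k+O(\eps)$ for both classes up to the start $t_0$ of the first unforced slot.

({\bf Later times}) From $t_0$ on, $\mathbb Q$ has the true transition law. Condition on the history at $t_0$, and let $t>t_0$ be the start of a slot. The hidden states $s_n(t)$ are independent, whatever the policy does, and $\sum_n\omega_n(t)$ is the conditional expectation of $\sum_ns_n(t)$ given the history at $t$. By Jensen's inequality, Hoeffding's bound on the moment generating function of the second sum also holds for the first. Thus, for all $d>0$,
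\[
\mathbb Q\Bigl[\bigl|Z_k(t)-\gamma_k^{(t-t_0)/\eps}Z_k(t_0)\bigr|>d\Bigr]\le2e^{-2d^2L/\nu_k}.
\]
The centering term is $\zeta_k(t)+O(\eps)$, uniformly in $t$. Take $d=\eps$ for the slots up to $T_1$, whose number is fixed. Take $d=\eta^6/2$ for the slots up to $T_2$. There are at most $e^{\chi L}/\eps+1$ of these, and each bound is at most $2e^{-2\chi L}$. A union bound completes the proof.
\end{IEEEproof}

\section{} \label{app:loss}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:loss}]
Say that a channel \emph{deviates} in a slot if it is idle at a positive level or served at a negative level. Apply Lemma~\ref{lem:single} with $p=1$ to any policy that always serves exactly $M$ channels. Its long-run weighted throughput is $M+H(1)$ minus a loss that lies between two positive constants times the mean number of deviations per slot. Rung $0$ loses nothing under either action. In this proof, constants may depend on $\eta$ and $\eps$ but not on $L$.

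Consider the policy that applies the $1$-threshold rule to the slow channels and fills the remaining servers from the rungs in decreasing order. The slow channels are then independent chains. In steady state, the mass they use has mean $b^*+O(1/L)$ and variance $O(1/L)$. A deviation requires this mass to differ from $b^*$ by at least a quarter of the mass of rung $0$, which has probability $O(1/L)$. Hence $R^*\ge M+H(1)-O(1)$.

Now consider $\WI$ and a slot $t$. Fix a number of slots $T_3\ge2S/\eps+1$. Start a copy of each slow channel from its actual information state $T_3$ slots before $t$, and run the $1$-threshold rule on the copy, using the same hidden states. The copies are conditionally independent, and each enters the support of $\psi_k$ within one slot. So we can fix $T_3$ such that, with probability $1-o(1)$ as $L\to\infty$, the masses of the copies at $t$ are within $\ell_1$ distance $\eps/2$ of $\nu_k\psi_k$. This holds uniformly over starting states.

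Suppose that this happens and that fewer than $\eps L/4$ deviations occur in these $T_3$ slots. A channel that does not deviate agrees with its copy, so the actual masses are within $\eps$ of $\nu_k\psi_k$. Also $|u|\le\eps$ in these slots. Otherwise all of rung $1$ or all of rung $-1$ would deviate, and each has mass at least $g\eps/2>\eps$. So slot $t$ is quiet. By Markov's inequality,
\[
\Pr[\text{slot $t$ is not quiet}]\le o(1)+\frac{4}{\eps L}\,\E[\text{deviations in the preceding $T_3$ slots}].
\]
Average over $t$ and use the hypothesis. For large $L$, the lower long-run mean number of deviations per slot is at least $\eps L/(12T_3)$. So $\WI$ falls short of $R^*$ by a positive constant times $L$. Since $R^*=O(L)$, the lemma follows.
\end{IEEEproof}

\section{} \label{app:timer}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:timer}]
Every state has $\omega\le1-\beta$, and the first two claims are trivial when $\tau(z)=0$. So consider ACK age $t$, where $\omega\ge(1-\beta)^t$. The weighted inequality of arithmetic and geometric means, together with $(1-\beta)\ln(1-\beta)\ge-\beta$, gives
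\[
\omega+\beta\ge(1-\beta)(1-\beta)^{t-1}+\beta\ge(1-\beta)^{(1-\beta)(t-1)}\ge e^{-\beta(t-1)}\ge\gamma^{t-1}.
\]
Hence $W=r(1-\beta/(\omega+\beta))\ge r(1-\beta e^{\beta(t-1)})$. If $\tau(z)>0$, then $\bar\tau(z)>t-1$, so the last quantity exceeds $z$. This proves the first claim. In the same case, since $\bar\tau\le1/\beta$,
\[
\tau(z)-\omega\bar\tau(z)\le\frac{1-\omega}{\beta}-(t-1)=\sum_{s=0}^{t-1}\gamma^s-(t-1)\le\gamma^{t-1}\le\omega+\beta .
\]
Finally,
\[
\int_w^\infty\bar\tau(z)\,dz\ge\int_0^{1/\beta}\bigl(r(1-\beta e^{\beta s})-w\bigr)ds=\frac{r-w}{\beta}-(e-1)r,
\]
which gives~\eqref{eq:gain}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:credit}]
By~\eqref{eq:index},
\[
\frac{v_t(r-W_t)}{\beta}-W_t=\frac r{D_t}\Bigl(\frac{v_t(\beta+\Delta_t)}{\beta}-d_t\Bigr)\ge\frac{r\,t\Delta_t}{D_t}\ge0 .
\]
So we may assume $j<t<2j$. Then $j\ge1$, and $W_j<W_{j+1}$ forces $\gamma>0$. We have $p\ge rd_j/D_j$, and $h(p)\le r\Delta_j/D_j$ by~\eqref{eq:hfacts}. It therefore suffices to prove
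\begin{equation} \label{eq:goal}
t\gamma^{t-j}\frac{D_j}{D_t}+\frac{d_j}{3\Delta_j}\ge2j-t .
\end{equation}
Write $t=j(1+y)$ and $\gamma^j=e^{-b}$, with $y,b>0$.

We have $d_t=x\sum_{s=1}^ts\Delta_{s-1}$, and $\Delta_s$ decreases in $s$. So $d_t/(t(t+1))$ is nonincreasing, and so is $D_t/(t(t+1))$. Hence
\[
t\,\frac{D_j}{D_t}\ge\frac{j(j+1)}{t+1}\ge\frac j{1+y}\ge je^{-y}.
\]
Also
\[
\frac{d_j}{\Delta_j}=\sum_{s=1}^j(\gamma^{-s}-1)\ge j\int_0^1(e^{bs}-1)\,ds\ge\frac{jb(3+b)}6 .
\]
Thus~\eqref{eq:goal} follows from $e^{-(1+b)y}+y+b(3+b)/18\ge1$. Minimizing over $y$ and using $\ln(1+b)\ge2b/(2+b)$,
\[
e^{-(1+b)y}+y\ge\frac{1+\ln(1+b)}{1+b}\ge1-\frac{b^2}{(1+b)(2+b)} .
\]
The required inequality now holds because $(1+b)(2+b)(3+b)\ge6+11b+6b^2\ge18b$.
\end{IEEEproof}

\end{document}
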